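\documentclass[11pt]{amsart}
\usepackage[margin=1.1in]{geometry}
\usepackage{amssymb}
\usepackage[colorlinks,citecolor=blue]{hyperref}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\Ann}{\mathbb{A}}
\newcommand{\Sph}{\mathbb{S}^2}
\newcommand{\Tor}{\mathbb{T}^2}
\newcommand{\Proj}{\mathbb{P}^2}
\newcommand{\Moeb}{\mathbb{M}^2}
\newcommand{\Sym}{\mathfrak{S}}
\newcommand{\ab}{\mathrm{ab}}
\newcommand{\SO}{\mathrm{SO}}
\newcommand{\LCS}{\varGamma}
\newcommand{\B}{\mathbf{B}}
\newcommand{\F}{\mathbf{F}}
\newcommand{\PB}{\mathbf{P}}
\newcommand{\vB}{\mathbf{vB}}
\newcommand{\vP}{\mathbf{vP}}
\newcommand{\wB}{\mathbf{wB}}
\newcommand{\wP}{\mathbf{wP}}
\newcommand{\exwB}{\widetilde{\mathbf{w}}\mathbf{B}}
\DeclareMathOperator{\Aut}{Aut}
\newcommand{\step}[1]{\par\smallskip\noindent\underline{#1}}

\newtheorem{theorem}{Theorem}[section]
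\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{maintheorem}{Main Theorem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem*{introdefinition}{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Where the lower central series stops]{Where the Lower Central Series Stops:\\ A Short Proof for Partitioned Braid Groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Darn\'e, Palmer and Souli\'e classified the partitioned classical, virtual, welded and surface braid groups according to the term at which their lower central series stops. We give a short, self-contained proof of this classification. It uses no presentation of a surface braid group, and it treats all the virtual and welded families at once. The same arguments prove their three conjectures about the sphere and the projective plane, so that the stopping term is now known in every case. One entry of the classification has to be corrected: the series of the extended welded braid group on three strands does stop.
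\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section*{Introduction}

The \emph{lower central series} (LCS) of a group $G$, given by $\LCS_1G=G$ and $\LCS_{k+1}G=[G,\LCS_kG]$, governs the nilpotent quotients of $G$. It can change completely when one passes to a subgroup of finite index. For example, the nilpotent quotients of the braid group $\B_3$ are cyclic, while the pure braid group $\PB_3$ has nilpotent quotients of every class. The simplest measure of this difference is the length of the series.

\begin{introdefinition}
The LCS of $G$ \emph{stops at $\LCS_k$} if $k$ is the least integer such that $\LCS_kG=\LCS_{k+1}G$. It \emph{does not stop} if there is no such integer.
\end{introdefinition}

The main result of the memoir of Darn\'e, Palmer and Souli\'e \cite[Tables~1--3]{DPS} describes this length for a large class of groups lying between pure and full braid groups. The purpose of this paper is to give a short proof of it.

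\subsection*{Partitioned braid groups}
A partition $\lambda=(n_1,\dots,n_l)$ of $n\geq1$ divides $n$ strands into $l$ \emph{blocks} of sizes $n_i\geq 1$. The braids whose permutation preserves each block form a \emph{partitioned} braid group, which does not depend on the order of the blocks up to isomorphism. The groups in question are:
\begin{itemize}
\item the groups $\B_\lambda(S)$, where $S$ is any connected surface, compact or not, orientable or not, with or without boundary (the disc gives the classical groups $\B_\lambda$);
\item the virtual groups $\vB_\lambda$;
\item the \emph{tripartite} welded groups $\wB(\lambda_P,\lambda_{S_+},\lambda_S)$, which are the groups of motions in $\R^3$ of points, oriented circles and unoriented circles, partitioned by $\lambda_P$, $\lambda_{S_+}$ and $\lambda_S$ respectively, the circles forming a trivial link.
\end{itemize}
The last family includes the welded groups $\wB_\lambda=\wB(\varnothing,\lambda,\varnothing)$ and the extended welded groups $\exwB_\lambda=\wB(\varnothing,\varnothing,\lambda)$.

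\subsection*{Methods}
We keep several ideas from \cite{DPS}. Generators are shown to commute by making their supports disjoint, or by using a relation on three strands. Braids supported in a disc become central in nilpotent quotients. Dihedral quotients prevent the series from stopping. The proof becomes short through four changes.

First, we work with \emph{finite $2$-groups}. Having finite $2$-group quotients of unbounded class is a property that passes to a group from a subgroup of index $2$. We may therefore merge two blocks of size $1$ into a block of size $2$. This replaces most of the computations of \cite{DPS} for blocks of size $2$, including all those on the projective plane with more than one block.

Second, the virtual and welded groups are all semi-direct products of a pure group by a finite group, with generators indexed by arrows between strands. One argument about \emph{triangles of arrows} gives every upper bound, and exponent sums give the lower bounds. This takes the place of the successive cases in \cite[Chapters~4 and~5]{DPS}.

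Third, we show that $\LCS_2\neq\LCS_3$ for surface braid groups by computing an \emph{intersection number} in a product of two surfaces. This covers closed and non-compact surfaces together, and removes the need for presentations.

Fourth, two points of the sphere, like one point of the projective plane, determine an \emph{axis of rotation} up to homotopy. The two most delicate families are then governed by one cyclic group, whose order is a winding number about this axis.

No result of \cite{DPS} is assumed. Besides standard topology, we quote the Fadell--Neuwirth fibrations, the descriptions of the virtual and welded braid groups recalled in \S\ref{ss:recollections}, and the identification of the finite group $\B_2(\Proj)$.

\subsection*{Results}
The following statement combines Theorems~\ref{thm:welded} and~\ref{thm:surfaces}.

\begin{maintheorem}
For each of the groups above, Tables~\ref{t:stop}--\ref{t:welded} say whether the LCS stops and, if it does, at which term.
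\end{maintheorem}

This is the classification of \cite{DPS}, with the following differences.
\begin{itemize}
\item For $m\geq3$, the LCS of $\B_{2,m}(\Proj)$ does not stop. This case is left as a conjecture in \cite[\S6.6.5]{DPS}.
\item For $m\geq3$, the LCS of $\B_{2,m}(\Sph)$ and of $\B_{1,m}(\Proj)$ stop at $\LCS_{v_2(m)+2}$ and $\LCS_{v_2(m)+3}$ respectively. These values are conjectured, and proved to within one, in \cite[\S\S6.6.4--6.6.5]{DPS}.
\item A block of three unoriented circles does not prevent the LCS from stopping. The contrary assertion in \cite{DPS} comes from an omitted relation; see Remark~\ref{rk:correction}.
\end{itemize}
The memoir also computes a number of associated Lie rings. Those computations are not needed for the classification, and we do not reprove them.

Before \cite{DPS}, parts of the classification had been obtained:
\begin{itemize}
\item by Gorin and Lin \cite{GL} for $\B_n$, and by Bardakov and Bellingeri \cite{BB} for $\vB_n$;
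\item by Bellingeri, Gervais and Guaschi \cite{BGeG} for compact orientable surfaces, and by Bellingeri, Godelle and Guaschi \cite{BGoG} for two blocks on such surfaces with boundary;
\item by Gon\c{c}alves and Guaschi \cite{GG1,GG2} for the sphere, the punctured sphere and the projective plane, and by Guaschi and de Miranda e Pereiro \cite{GP} for the other closed non-orientable surfaces.
\end{itemize}

\subsection*{Notation in the tables}
We replace every surface by its interior, which does not change its braid groups. The \emph{exceptional} surfaces are the disc $\D$, the annulus $\Ann$, the M\"obius strip $\Moeb$, the torus $\Tor$, the sphere $\Sph$ and the projective plane $\Proj$. The others are \emph{generic}. We write $\mu$ for a partition whose blocks all have size at least $3$; it may be empty when other blocks are present. The letters $m,p,q$ stand for positive integers, and $v_2$ for the $2$-adic valuation. A partition \emph{contains} those obtained from it by deleting and reordering blocks. When the group is trivial, the entry $\LCS_2$ is to be read as $\LCS_1$.

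\begin{table}[ht]
\centering
\renewcommand{\arraystretch}{1.2}
\begin{tabular}{|l|l|c|}
\hline
Surface & Partition & Stops at \\ \hline\hline
embeddable in $\Sph$ & $\mu$ & $\LCS_2$ \\
orientable, not embeddable in $\Sph$ & $\mu$ & $\LCS_3$ \\
non-orientable & $\mu$, with one block & $\LCS_2$ \\
non-orientable & $\mu$, with several blocks & $\LCS_3$ \\ \hline\hline
exceptional & $(1)$ & $\LCS_2$ \\
$\D$ & $(2)$, $(1,\mu)$, $(1,1,\mu)$ & $\LCS_2$ \\
$\Ann$ & $(1,\mu)$ & $\LCS_2$ \\
$\Tor$ & $(1,\mu)$, $\mu\neq\varnothing$ & $\LCS_3$ \\
$\Sph$ & $(2)$, $(1,\mu)$, $(1,1,\mu)$, $(1,1,1,\mu)$ & $\LCS_2$ \\
$\Sph$ & $(2,m)$, $m\neq2$ & $\LCS_{v_2(m)+2}$ \\
$\Proj$ & $(1,m)$, $m\neq2$ & $\LCS_{v_2(m)+3}$ \\
$\Proj$ & $(2)$ & $\LCS_4$ \\ \hline
\end{tabular}
\medskip
\caption{Surface braids: the stable and unstable cases where the LCS stops.}
\label{t:stop}
\end{table}

\begin{table}[ht]
\centering
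\renewcommand{\arraystretch}{1.2}
\begin{tabular}{|l|l|}
\hline
Surface & The partition contains one of \\ \hline\hline
generic & $(1)$, $(2)$ \\
$\Ann$, $\Tor$ & $(1,1)$, $(2)$ \\
$\Moeb$ & $(1,p)$, $(2)$ \\
$\D$ & $(1,1,1)$, $(2,p)$ \\
$\Proj$ & $(1,p,q)$, $(2,p)$ \\
$\Sph$ & $(1,1,1,1)$, $(2,p,q)$, $(2,2)$ \\ \hline
\end{tabular}
\medskip
\caption{Surface braids: the cases where the LCS does not stop.}
\label{t:nonstop}
\end{table}

\begin{table}[ht]
\centering
\renewcommand{\arraystretch}{1.2}
\begin{tabular}{|cl|l|}
\hline
& The partition has & The LCS \\ \hline\hline
(N1) & two blocks, each of one oriented circle & \\
(N2) & a block of one unoriented circle, and another block & \\
(N3) & a block of two circles & does not stop \\
(N4) & a block of three oriented circles & \\
(N5) & a block of two points, and a block of oriented circles & \\ \hline
(T1) & a block of three unoriented circles & stops at $\LCS_3$, if \\
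(T2) & a block of two points, and a block of unoriented circles & (N1)--(N5) all fail \\ \hline
& none of the above & stops at $\LCS_2$ \\ \hline
\end{tabular}
\medskip
\caption{Virtual and tripartite welded braids. The strands of a virtual braid count as oriented circles.}
\label{t:welded}
\end{table}

\section{General recollections}

The LCS of $G$ stops at $\LCS_{c+1}$ exactly when $c$ is the largest class of a nilpotent quotient of $G$. The commutator $[x,y]=xyx^{-1}y^{-1}$ induces an alternating bilinear \emph{bracket}
\[
G^{\ab}\times G^{\ab}\longrightarrow \LCS_2G/\LCS_3G,
\]
whose values generate the target. So all nilpotent quotients of $G$ are abelian if and only if this bracket vanishes, as it does when $G^{\ab}$ is cyclic.

\begin{lemma}\label{lem:index2}
Let $A$ be an abelian subgroup of index $2$ in a group $E$, and let $t$ be the involution of $A$ given by conjugation by an element of $E-A$. Then $\LCS_kE=2^{k-2}(1-t)A$ for all $k\geq2$.
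\end{lemma}

\begin{proof}
We have $[E,V]=(1-t)V$ for every $t$-stable subgroup $V$ of $A$. Modulo $(1-t)A$, the subgroup $A$ is central with cyclic quotient, so $E$ becomes abelian. Hence $\LCS_2E=(1-t)A$. The result follows from $(1-t)^2=2(1-t)$.
\end{proof}

\begin{definition}
A group is \emph{deep} if it has quotients which are finite $2$-groups of arbitrarily large nilpotency class.
\end{definition}

The LCS of a deep group does not stop, and a group with a deep quotient is deep. The first part of the next lemma is a standard argument on residual properties; compare \cite{Gr}.

\begin{lemma}\label{lem:deep}
Let $H$ be a subgroup of index $2$ in $G$, and let $g\in G-H$. Then $G$ is deep in each of the following cases:
\begin{enumerate}
\item $H$ is deep;
\item there is a non-zero morphism $f\colon H\to\Z$ such that $f(ghg^{-1})=-f(h)$ for all $h\in H$.
\end{enumerate}
In particular, $\Z\rtimes\Z/2\cong\Z/2*\Z/2$, $\Z\wr\Sym_2$ and non-abelian free groups are deep.
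\end{lemma}

\begin{proof}
(1) Let $H/K$ be a finite $2$-group. The subgroup $L=K\cap gKg^{-1}$ is normal in $G$, and $H/L$ embeds in $H/K\times H/gKg^{-1}$. So $G/L$ is a finite $2$-group. Its class is at least that of $H/K$.

(2) We may assume that $f$ is onto. For $k\geq 2$, the group $G/f^{-1}(2^k\Z)$ has order $2^{k+1}$. It has class $k$, by Lemma~\ref{lem:index2} with $A=\Z/2^k$ and $t=-1$.

Part (2) applies to the infinite dihedral group $\Z\rtimes\Z/2$, and the other two examples surject onto it.
\end{proof}

\section{Partitioned braids}\label{s:disc}

We regard $\B_n$ as the mapping class group of a closed disc $D$ with $n$ marked points. An arc joining two marked points, and avoiding the others, defines a half twist, whose square is a full twist. Twists along disjoint arcs commute. Since $\PB_n$ is generated by full twists, $\B_\lambda$ is generated by the half twists within a block and the full twists between different blocks.

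By the change of coordinates principle \cite[\S1.3]{FM}, the conjugacy class in $\B_\lambda$ of such a generator depends only on the blocks containing the ends of its arc. Thus $\B_\lambda^{\ab}$ is generated by one class $s_I$ of half twists for each block $I$ with $|I|\geq2$, and one class $z_{IJ}=z_{JI}$ of full twists for each pair of distinct blocks.

\begin{proposition}\label{prop:disc}
If $\lambda$ has no block of size $2$ and at most two blocks of size $1$, then every nilpotent quotient of $\B_\lambda$ is abelian.
\end{proposition}

\begin{proof}
We show that the bracket vanishes. As there is no block of size $2$, two distinct generators can be represented by disjoint arcs, unless they are $z_{IJ}$ and $z_{IL}$ with $|I|=1$. In that case, choose a subdisc containing exactly one point from each of $I$, $J$ and $L$, and no other marked point. The centre of its pure braid group $\PB_3$ is generated by the product of the three standard full twists. So $z_{IJ}+z_{IL}+z_{JL}$ has zero bracket with each of its terms, that is,
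\[
[z_{IJ},z_{IL}]=[z_{IL},z_{JL}]=[z_{JL},z_{IJ}].
\]
One of $J$ and $L$ has more than one point, so one of the last two brackets is zero.
\end{proof}

The other partitions are dealt with in \S\ref{ss:small}, together with the sphere.

\section{Virtual and welded braids}

\subsection{Recollections}\label{ss:recollections}
Consider generators $\chi_{ab}$, for distinct $a,b\in\{1,\dots,n\}$, and the following relations, in which different letters denote different indices:
\begin{align}
\chi_{ab}\chi_{cd}&=\chi_{cd}\chi_{ab}, \label{r:disjoint}\\
\chi_{ab}\chi_{ac}\chi_{bc}&=\chi_{bc}\chi_{ac}\chi_{ab}, \label{r:triangle}\\
\chi_{ac}\chi_{bc}&=\chi_{bc}\chi_{ac}. \label{r:head}
\end{align}
We use two known descriptions.
\begin{itemize}
\item We have $\vB_n=\vP_n\rtimes\Sym_n$, where $\vP_n$ is presented by \eqref{r:disjoint} and \eqref{r:triangle}, and $\Sym_n$ permutes the indices \cite[Lemma~1, Theorem~1]{Ba}.
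\item The action on the fundamental group $\F_n=\langle x_1,\dots,x_n\rangle$ of the link complement identifies $\exwB_n$ with the subgroup $\wP_n\rtimes(\Z/2\wr\Sym_n)$ of $\Aut(\F_n)$ \cite{Gs,BH}. The second factor is generated by the permutations of the basis and the \emph{flips} $\rho_b\colon x_b\mapsto x_b^{-1}$. The first is generated by the automorphisms $\chi_{ab}\colon x_a\mapsto x_bx_ax_b^{-1}$, which pull circle $a$ through circle $b$. It is presented by \eqref{r:disjoint}--\eqref{r:head} \cite{Mc}.
\end{itemize}
In the second case too, permutations act on the $\chi_{ab}$ through their indices. The flip $\rho_c$ conjugates $\chi_{ab}$ to its inverse if $c=b$, and commutes with it otherwise.

Now let the strands be points, oriented circles and unoriented circles, divided into blocks of a single type each. An \emph{arrow} $e=ab$ is a pair of distinct strands, its \emph{tail} $a$ and its \emph{head} $b$, such that $b$ is a circle. Let $K$ be the group generated by the $\chi_e$, for all arrows $e$. Let $W$ be the finite group generated by the permutations of each block and the flips of the unoriented circles.

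\begin{lemma}\label{lem:structure}
Each partitioned virtual or tripartite welded braid group is $K\rtimes W$.
\end{lemma}

\begin{proof}
This is clear in the virtual case, where all strands count as oriented circles. For the welded case we recall the argument of \cite[\S\S5.1--5.2]{DPS}. Let $G$ be the group, and suppose that there are $k$ points. Replacing them by small horizontal circles gives a morphism $G\to\exwB_n$ which respects signed permutations. Its kernel therefore lies in the subgroup $G_0$ of motions with trivial signed permutation.

Forgetting the points is a fibration, by isotopy extension. By general position in dimension $3$, its fibre has fundamental group $F^k$, where $F$ is free on the $x_b$ with $b$ a circle. So there is an exact sequence $F^k\to G_0\to\wP_{n-k}\to1$. The generator $x_b$ of the $a$-th factor of $F^k$ goes to $\chi_{ab}^{\pm1}$, so the image of $G_0$ is $K$. An element of the kernel is trivial in $\wP_{n-k}$, so it comes from $F^k$. But a non-trivial element of $F^k$ conjugates some $x_a$, with $a$ a point, by a non-trivial element of $F$. Hence $G\to\exwB_n$ is injective. Finally, $W$ is realised by moving the strands in disjoint balls.
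\end{proof}

\subsection{The lower central series}

\begin{theorem}\label{thm:welded}
The LCS of a partitioned virtual or tripartite welded braid group $G=K\rtimes W$ is as described in Table~\ref{t:welded}.
\end{theorem}

We begin with the lower bounds. For a set $X$ of arrows, let $\ell_X\colon K\to\Z$ be the total exponent sum of the $\chi_e$ with $e\in X$. It is well defined by the presentations above. (Quotients in which the pure group is made abelian are familiar from the study of crystallographic quotients of braid groups \cite{GGO}.)

\begin{proposition}\label{prop:welded-lower}
If one of \textup{(N1)--(N5)} holds, then $G$ is deep. If \textup{(T1)} or \textup{(T2)} holds, then $G$ has a nilpotent quotient of class $2$.
\end{proposition}

\begin{proof}
For (N1), let $a$ and $b$ be the two circles. The group $W$ centralises $\chi_{ab}$ and $\chi_{ba}$, and no relation involves both of them. Killing $W$ and the other generators thus maps $G$ onto $\F_2$.

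For (N2), let $b$ be the circle, and let $X$ be the set of arrows with head $b$. The flip $\rho_b$ changes the sign of $\ell_X$, and the other generators of $W$ preserve it. So $G$ surjects onto $\Z\rtimes\Z/2$.

For (N3), splitting the block in two gives a subgroup of index $2$ satisfying (N1) or (N2), and Lemma~\ref{lem:deep} applies.

In the four remaining cases we have either a block $\{1,2,3\}$ of circles, or a block $\{1,2\}$ of points and a block $J$ of circles. Put, respectively,
\[
X=\{12,23,31\},\quad X'=\{21,32,13\}
\qquad\text{or}\qquad
X=\{1\}\times J,\quad X'=\{2\}\times J.
\]
The group $W$ permutes the two sets $X$ and $X'$, and the transposition $(1\,2)$ exchanges them. If the circles are oriented, $(\ell_X,\ell_{X'})$ therefore extends to a surjection $G\to\Z\wr\Sym_2$. If they are unoriented, we reduce modulo $2$ so that the flips act trivially. We obtain a surjection onto $\Z/2\wr\Sym_2$, the dihedral group of order $8$.
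\end{proof}

For the upper bounds, suppose that $n\geq2$ and that (N1)--(N5) all fail. Then blocks of unoriented circles have size at least $3$. Blocks of oriented circles have size at least $4$, except for at most one block of size $1$. Fix a nilpotent quotient $N$ of $G$; \emph{we compute in $N$ until the end of the proof of Proposition~\ref{prop:welded-upper}}.

Symmetric groups have cyclic abelianisation, so the even permutations of each block are trivial in $N$. Hence, for a permutation $\pi$ of a block $I$ and an arrow $e$,
\begin{equation}\label{eq:move}
\chi_{\pi e}=\chi_e\quad\text{if $\pi$ is even, or if $e$ misses two strands of $I$.}
\end{equation}
Indeed, in the second case we may multiply $\pi$ by the transposition of these two strands.

\begin{lemma}\label{lem:commute}
The elements $\chi_e$ commute with one another in $N$.
\end{lemma}

\begin{proof}
We say that two arrows commute if the corresponding elements do. Disjoint arrows commute by \eqref{r:disjoint}.

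\step{Step 1.} \emph{Let two arrows have exactly one common end $v$. Suppose that the block of $v$ has size at least $3$, and contains a strand $v'$ missed by both arrows. Then the arrows commute.} A third strand of the block is missed by one of the arrows, say $e$. By \eqref{eq:move} we may replace $e$ by its image under $(v\,v')$, which is disjoint from the other arrow.

\step{Step 2.} \emph{The arrows of a triangle $ab$, $ac$, $bc$ commute.} Call a vertex \emph{good} if the two arrows meeting there commute. If two vertices are good, one factor of \eqref{r:triangle} commutes with the others and cancels, so the third vertex is good.

In the virtual case, two of the vertices lie in blocks of size at least $4$, and are good by Step~1. In the welded case, $c$ is good by \eqref{r:head}. If the block of $b$ has size at least $3$, then $b$ is good too: either Step~1 applies, or the block is $\{a,b,c\}$ and a $3$-cycle gives $\chi_{ab}=\chi_{bc}$. Otherwise, the block of $c$ has size at least $3$. The case just treated then applies to the triangle $ac$, $ab$, $cb$, and shows that $a$ is good.

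\step{Step 3.} Two arrows with exactly one common end belong to a triangle, unless they have the same head and their tails are points, in which case \eqref{r:head} applies. There remain the pairs $ab$, $ba$. One of the circles $a,b$ lies in a block of size at least $3$, and some $3$-cycle of this block moves the set $\{a,b\}$. Applying it to one of the two arrows, by \eqref{eq:move}, brings us back to the previous cases.
\end{proof}

\begin{proposition}\label{prop:welded-upper}
The group $N$ has class at most $2$. It is abelian if \textup{(T1)} and \textup{(T2)} fail.
\end{proposition}

\begin{proof}
Even permutations act transitively on each block of unoriented circles, so the image of $\rho_b$ depends only on the block of $b$. It therefore commutes with $W$. It also commutes with each $\chi_e$, because we may choose $b$ different from the head of $e$. So the flips are central, and $\chi_e^2=1$ whenever the head of $e$ is unoriented.

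Thus $N$ is generated by central elements, by the commuting elements $\chi_e$, and by the commuting elements $t_I$, where $t_I$ is the image of any transposition of the block $I$. By \eqref{eq:move}, $t_I$ commutes with $\chi_e$, except possibly when $I$ consists of three circles and contains both ends of $e$, or consists of two points and contains the tail of $e$.

In both exceptional cases, $I$ contains the tail of $e$. Moreover the head of $e$ is unoriented, since (N4) and (N5) fail, so (T1) or (T2) holds. This proves the second assertion. For the first, write $t_I\chi_et_I^{-1}=\chi_{e'}$ in an exceptional case, with the tail of $e'$ in $I$. Then $[t_I,\chi_e]=\chi_{e'}\chi_e$. This product commutes with $t_I$, which exchanges its factors, and with every other $t_J$, which fixes them. So all commutators of generators are central.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:welded}]
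If $n=1$, then $G$ has order at most $2$. Otherwise we apply Propositions~\ref{prop:welded-lower} and~\ref{prop:welded-upper}. It only remains to see that $\LCS_1G\neq\LCS_2G$ when $G\neq1$. If $W\neq1$, then $W$ surjects onto $\Z/2$. If $W=1$, then an exponent sum maps $G=K$ onto $\Z$.
\end{proof}

\begin{remark}\label{rk:correction}
In \cite[\S4.5]{DPS}, the quotient of $\exwB_3$ by the relations $\sigma_1=\sigma_2$ and $\tau_1=\tau_2$ is identified with $\Z/2\times\langle\sigma,\tau\mid\tau^2=1,\ \tau\sigma\tau=\sigma^{-1}\rangle$, and it is deduced that the LCS does not stop. However, the welded relation $\sigma_1\sigma_2\tau_1=\tau_2\sigma_1\sigma_2$ also gives $\sigma^2\tau=\tau\sigma^2$, whence $\sigma^4=1$. The quotient is finite of class $2$, in agreement with (T1). This affects the entries of \cite[Table~3]{DPS} with a block of three unoriented circles, and no others.
\end{remark}

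\section{Braids on surfaces}

\subsection{General theory}
Let $S$ be a connected smooth surface without boundary. We need three consequences of the classification of surfaces \cite{Ri}.
\begin{itemize}
\item If $S$ is generic, then either $\pi_1(S)$ is a non-abelian free group, or $S$ is closed of (orientable or non-orientable) genus at least $2$.
\item If $S$ is orientable and does not embed in $\Sph$, it contains two closed curves with intersection number $1$.
\item If $S$ is non-orientable, it contains a one-sided simple closed curve. Such a curve has self-intersection $1$ modulo $2$.
\end{itemize}

Let $C_\lambda(S)$ be the space of configurations of $n$ distinct points of $S$, labelled by their blocks, so that $\B_\lambda(S)=\pi_1C_\lambda(S)$. Forgetting blocks is a fibre bundle \cite{FN}. For a partition $\nu$ of $k$, it gives an exact sequence
\begin{equation}\label{eq:FN}
\B_\lambda(S-\{k\text{ points}\})\longrightarrow\B_{\lambda,\nu}(S)\longrightarrow\B_\nu(S)\longrightarrow1.
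\end{equation}
Take $\nu=(1)$. The sphere is simply connected, and translations trivialise the bundle over the plane and over the torus. Hence
\begin{equation}\label{eq:reductions}
\B_\lambda\twoheadrightarrow\B_{1,\lambda}(\Sph),\qquad
\B_{1,\lambda}\cong\B_\lambda(\Ann),\qquad
\B_{1,\lambda}(\Tor)\cong\Z^2\times\B_\lambda(\Tor-pt).
\end{equation}

For each block $I$, adding up the paths followed by its strands defines a morphism
\[
w_I\colon\B_\lambda(S)\longrightarrow H_1(S).
\]
We place the base configuration inside a closed disc $D\subset S$, which gives a morphism $\B_\lambda\to\B_\lambda(S)$. Let $U_a\subseteq\PB_n(S)$ be the group of braids in which only the strand $a$ moves. By \eqref{eq:FN}, it is the kernel of the map forgetting $a$, so conjugation by a braid permutes the $U_a$ through the underlying permutation. The second assertion below goes back to Goldberg \cite{Go}.

\begin{lemma}\label{lem:generators}
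The group $\B_\lambda(S)$ is generated by the $U_a$ and the image of $\B_\lambda$. For $a\neq b$, the subgroup $[U_a,U_b]$ lies in the normal closure of the image of $\PB_n$.
\end{lemma}

\begin{proof}
The $U_a$ generate $\PB_n(S)$, by \eqref{eq:FN} and induction on $n$, and $\B_\lambda$ realises all the required permutations. If $a\neq b$, a loop representing an element of $[U_a,U_b]$ is null-homotopic in $S^n$. A null-homotopy in general position meets the diagonals transversally in finitely many points, each lying on a single diagonal. The set of points lying on a given diagonal and on no other is connected. So the loop is a product of conjugates of fixed meridians of the diagonals and of their inverses. These meridians may be taken to be full twists in $D$.
\end{proof}

The rest of the paper proves the following theorem.

\begin{theorem}\label{thm:surfaces}
Every pair $(S,\lambda)$ occurs in Table~\ref{t:stop} or in Table~\ref{t:nonstop}. In the first case the LCS of $\B_\lambda(S)$ stops at the term indicated. In the second case it does not stop.
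\end{theorem}

\subsection{The stable case}
The upper bound follows the plan of \cite[\S6.5]{DPS}.

\begin{proposition}\label{prop:stable-upper}
Let all blocks of $\lambda$ have size at least $3$, and let $G=\B_\lambda(S)$. Then $\LCS_3G=\LCS_4G$. If $S$ embeds in $\Sph$, or if $S$ is non-orientable and there is only one block, then $\LCS_2G=\LCS_3G$.
\end{proposition}

\begin{proof}
Let $N=G/\LCS_4G$, and let $Z$ be the image of $\B_\lambda$ in $N$. By Proposition~\ref{prop:disc}, $Z$ is a quotient of $\B_\lambda^{\ab}$, so it is generated by the $s_I$ and the $z_{IJ}$. Join a marked point $a$ to $\partial D$ by an arc $r$ avoiding the other marked points. By van Kampen's theorem, $U_a$ is generated by loops in $D$ and loops in $r\cup\overline{S-D}$. Each block has two points other than $a$, so each generator of $Z$ is represented by a twist supported away from the second set. Hence $Z$ commutes with the image of each $U_a$, and is central by Lemma~\ref{lem:generators}.

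The image of $U_a$ in $N$ therefore depends only on the block of $a$. Any two of these images can thus be represented by distinct strands, and they commute modulo $Z$ by Lemma~\ref{lem:generators}. So $\LCS_2N\subseteq Z$, and $\LCS_3N=1$.

To obtain $\LCS_2N=1$, it is enough to show that $Z$ injects into $N^{\ab}=G^{\ab}$. If $S\subseteq\R^2$, this holds because the composite $\B_\lambda\to G\to\B_\lambda(\R^2)$ is an isomorphism. If $S$ is non-orientable and there is one block, then $Z$ is generated by a half twist $s$. Carrying the support of $s$ around a one-sided curve conjugates $s$ to $s^{-1}$. As $s$ is central in $N$, we have $s^2=1$, and the sign of the permutation is injective on $Z$. Finally, $\B_\lambda(\Sph)$ is a quotient of $\B_\lambda$ by \eqref{eq:reductions} and \eqref{eq:FN}, so Proposition~\ref{prop:disc} covers the sphere.
\end{proof}

The lower bound rests on the classical link between $\LCS_2/\LCS_3$ and second homology \cite{St}. A related use of the class of the diagonal, to construct Heisenberg quotients of pure braid groups on two strands, is due to Causin and Polizzi \cite{CP}. For compact surfaces, the first case below is in \cite{BGeG}.

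\begin{proposition}\label{prop:stable-lower}
We have $\LCS_2G\neq\LCS_3G$ in the following cases:
\begin{enumerate}
\item $G=\B_n(S)$, where $n\geq2$ and $S$ is orientable and does not embed in $\Sph$;
\item $G=\B_{p,q}(S)$, where $S$ is non-orientable.
\end{enumerate}
\end{proposition}

\begin{proof}
In case (1), let $I$ be the only block, and choose $x_1,y_1\in G$ with $w_I(x_1)\cdot w_I(y_1)=1$. In case (2), let $I$ and $J$ be the blocks. Let $x_1$ move one strand of $I$ around a one-sided curve, and let $y_1$ move one strand of $J$ around the same curve.

Suppose that $[x_1,y_1]\in\LCS_3G$. Then there is a relation $\prod_{i=1}^h[x_i,y_i]=1$ in which, for each $i\geq2$, one of $x_i$ and $y_i$ lies in $\LCS_2G$, and so is killed by the morphisms $w_I,w_J$. This relation defines a smooth map $\varphi$ from a closed oriented surface $\Sigma$ of genus $h$ to the configuration space, sending the standard curves $\alpha_i,\beta_i$ to $x_i,y_i$. Put
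\[
\Sigma_I=\{(u,z)\in\Sigma\times S\mid z\text{ belongs to the block $I$ of }\varphi(u)\}.
\]
This is a closed embedded surface. It covers $\Sigma$ with degree $|I|$, and we orient it accordingly. Its K\"unneth decomposition is
\begin{equation}\label{eq:kunneth}
[\Sigma_I]=|I|\,[\Sigma]\times pt+\sum_{i=1}^h\bigl(\pm\,\alpha_i\times w_I(y_i)\pm\beta_i\times w_I(x_i)\bigr)+pt\times d_I,
\end{equation}
with $d_I\in H_2(S;\Z)$. The middle terms are found by intersecting with $\beta_i\times S$ and $\alpha_i\times S$, and projecting to $S$; their signs will not matter. In the intersection product of two classes of this form, every term coming from an index $i$ involves both $x_i$ and $y_i$. So the indices $i\geq2$ contribute nothing.

\step{Case 1.} Since $\Sigma_I$ is transverse to the fibres $\{u\}\times S$, its normal bundle is the pull-back of $TS$. We compare its Euler number with the self-intersection given by \eqref{eq:kunneth}. If $S$ is not closed, then $H_2(S;\Z)=0$, and we find $0=\pm2$. If $S$ is closed of genus $g\geq1$ and $d_I=d[S]$, we find
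\[
d(2-2g)=2nd\pm2,\qquad\text{that is,}\qquad d(n+g-1)=\mp1.
\]
Both are impossible.

\step{Case 2.} Here $H_2(S;\Z)=0$, so $d_I=d_J=0$. Modulo $2$, formula \eqref{eq:kunneth} gives
\[
[\Sigma_I]\cdot[\Sigma_J]=w_I(x_1)\cdot w_J(y_1)+w_I(y_1)\cdot w_J(x_1)=1.
\]
This is impossible, because $\Sigma_I$ and $\Sigma_J$ are disjoint.
\end{proof}

\subsection{The sphere and the projective plane}
Let $\nu$ be a non-empty partition. We treat two situations together:
\[
\begin{array}{lll}
G=\B_{2,\nu}(\Sph),\quad & F=\Sph-\{\text{the two poles}\}\cong\Ann,\quad & \kappa=1;\\[2pt]
G=\B_{1,\nu}(\Proj), & F=\Proj-\{\text{the pole}\}\cong\Moeb, & \kappa=2.
\end{array}
\]
The stabiliser $O\subset\SO(3)$ of the polar axis acts on $F$, and hence on $Y=C_\nu(F)$. It is generated by the group $\SO(2)$ of rotations about this axis and by a half-turn $t$ about an equatorial axis. We also write $t$ for the induced involution of $V=H_1(Y)=\B_\nu(F)^{\ab}$. Let $\xi\in V$ be the class of one full rotation of a configuration about the polar axis.

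The equator of $F$ generates $H_1(F)=\Z$, and a full rotation runs along it $\kappa$ times. The half-turn reverses both the equator and the rotations. So, for each block $I$ of $\nu$,
\begin{equation}\label{eq:winding}
w_I(\xi)=\kappa|I|,\qquad w_I\circ t=-w_I,\qquad t\xi=-\xi.
\end{equation}
The subgroup in the next lemma also appears in \cite[\S\S6.6.4--6.6.5]{DPS}.

\begin{lemma}\label{lem:axis}
The group $G$ has a subgroup $H$ of index $2$ which is a quotient of $\B_\nu(F)$, with $H^{\ab}=V/\langle2\xi\rangle$. The elements of $G-H$ act on $H^{\ab}$ by $t$.
\end{lemma}

\begin{proof}
For $\Proj$, the first point determines an axis, and the configuration space is $\SO(3)\times_OY$. For $\Sph$, the same space describes the configurations whose first block is a pair of antipodal points. Such pairs form a deformation retract of $C_2(\Sph)$, over which $C_{2,\nu}(\Sph)$ is a bundle. So $G=\pi_1(\SO(3)\times_OY)$ in both cases.

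Orienting the axis gives a connected double cover $\SO(3)\times_{\SO(2)}Y$. Let $H$ be its fundamental group. The circle bundle $\SO(3)\times Y$ over it gives an exact sequence
\[
\Z\longrightarrow\Z/2\times\pi_1(Y)\longrightarrow H\longrightarrow1,
\]
in which $1\in\Z$ goes to the generator of $\Z/2=\pi_1\SO(3)$ paired with the full rotation. Thus $H$ is the quotient of $\pi_1(Y)$ by the square of the full rotation. The deck transformation is $[g,y]\mapsto[gt^{-1},ty]$. Since $\SO(3)$ is connected, it induces $t$ on $H^{\ab}$.
\end{proof}

\begin{proposition}\label{prop:exact}
Let $m\neq2$. The LCS of $\B_{2,m}(\Sph)$ stops at $\LCS_{v_2(m)+2}$, and that of $\B_{1,m}(\Proj)$ stops at $\LCS_{v_2(m)+3}$.
\end{proposition}

\begin{proof}
Take $\nu=(m)$, and write $w=w_I$ for its only block. The nilpotent quotients of $\B_m(F)$ are abelian: this is Proposition~\ref{prop:stable-upper} if $m\geq3$, and $\B_1(F)=\Z$. The same is then true of $H$. So $G$ has the same nilpotent quotients as $E=G/\LCS_2H$, which contains $H^{\ab}$ with index $2$.

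By Lemma~\ref{lem:generators}, $V$ is generated by the image of $\B_m^{\ab}$ and by the class $\gamma$ of a braid taking one strand once along the equator, with $w(\gamma)=1$. We may choose for $D$ a round disc centred on the axis of $t$. Then $t$ rotates $D$, and so fixes the image of $\B_m^{\ab}$. Hence $(1-t)V$ is generated by $\delta=(1-t)\gamma$. By \eqref{eq:winding} we have $w(\delta)=2$, so $\delta$ has infinite order.

Now $2\xi=(1-t)\xi$ is a multiple of $\delta$, and applying $w$ shows that $2\xi=\kappa m\,\delta$. Therefore
\[
(1-t)H^{\ab}\cong\Z/\kappa m.
\]
Lemma~\ref{lem:index2} gives $\LCS_kE\cong2^{k-2}(\Z/\kappa m)$ for $k\geq2$. As $\LCS_1E\neq\LCS_2E$, the series stops exactly at $k=v_2(\kappa m)+2$.
\end{proof}

\begin{proposition}\label{prop:axis-deep}
For all $p,q\geq1$, the groups $\B_{2,p,q}(\Sph)$, $\B_{1,p,q}(\Proj)$ and $\B_{1,p}(\Moeb)$ are deep.
\end{proposition}

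\begin{proof}
Take $\nu=(p,q)$, with blocks $I$ and $J$. By \eqref{eq:winding}, the non-zero morphism $f=q\,w_I-p\,w_J$ kills $\xi$ and satisfies $f\circ t=-f$. It therefore defines a morphism $H\to\Z$ to which Lemma~\ref{lem:deep}(2) applies. This deals with the first two groups.

By \eqref{eq:FN}, the group $\B_{1,p}(\Moeb)$ surjects onto a subgroup $G_0$ of index $2$ in $G=\B_{1,p,1}(\Proj)$. Moving the first strand around the core of $\Moeb$ reverses the axis, so $G_0\cap H$ has index $2$ in $G_0$. It has finite index in $H$, so $f$ does not vanish on it. Hence $G_0$ is deep, again by Lemma~\ref{lem:deep}(2).
\end{proof}

\subsection{Partitions with small blocks}\label{ss:small}
We can now assemble the two tables.

\begin{proposition}\label{prop:deep}
Every group $\B_\lambda(S)$ in Table~\ref{t:nonstop} is deep.
\end{proposition}

\begin{proof}
Forgetting blocks is surjective, so it is enough to consider the partitions listed.

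If $S$ is generic, the standard presentation of $\B_1(S)=\pi_1(S)$ shows that it surjects onto $\Z/2*\Z/2$. The group $\B_{1,1}(\Tor)$ surjects onto $\F_2$ by \eqref{eq:reductions}. So does $\B_{1,1,1,1}(\Sph)$, because the cross-ratio identifies the space of ordered quadruples of distinct points with $\mathrm{PSL}_2(\C)\times(\C-\{0,1\})$. Proposition~\ref{prop:axis-deep} gives three more entries.

Next, $\B_{1,1,\nu}(S)$ has index $2$ in $\B_{2,\nu}(S)$. By Lemma~\ref{lem:deep}(1), we may therefore pass
\begin{itemize}
\item from $(1,1)$ to $(2)$ on generic surfaces, on $\Tor$ and on $\Moeb$;
\item from $(1,1,p)$ to $(2,p)$ on $\Proj$;
\item from $(2,1,1)$ to $(2,2)$ on $\Sph$.
\end{itemize}
Finally, by \eqref{eq:reductions}, the entries for $\D$ follow from those for $\Sph$, and the entries for $\Ann$ from those for $\D$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:surfaces}]
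Table~\ref{t:nonstop} is Proposition~\ref{prop:deep}. If all blocks have size at least $3$, we apply Proposition~\ref{prop:stable-upper}, and Proposition~\ref{prop:stable-lower} after forgetting all but one or two blocks. Suppose now that $\lambda$ has a block of size $1$ or $2$, and does not occur in Table~\ref{t:nonstop}. Then $S$ is exceptional, and the possibilities are as follows.
\begin{itemize}
\item On $\Ann$, $\D$ and $\Sph$: a partition $\mu$ together with at most one, two and three blocks of size $1$, respectively. Here $\LCS_2=\LCS_3$, by Proposition~\ref{prop:disc} and \eqref{eq:reductions}.
\item On $\Tor$: the partitions $(1,\mu)$ with $\mu\neq\varnothing$. The LCS stops at $\LCS_3$, by \eqref{eq:reductions} and the stable case for $\Tor-pt$.
\item The partitions $(2,m)$ on $\Sph$ and $(1,m)$ on $\Proj$, with $m\neq2$. These are covered by Proposition~\ref{prop:exact}.
\item The partition $(1)$, and the partition $(2)$ on $\D$ or $\Sph$. The groups $\pi_1(S)$, $\B_2=\Z$ and $\B_2(\Sph)=\Z/2$ are abelian.
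\item The partition $(2)$ on $\Proj$. The group is the generalised quaternion group of order $16$ \cite{VB}, which has class $3$.
\end{itemize}
These are the remaining entries of Table~\ref{t:stop}.

Lastly, a non-trivial group with the entry $\LCS_2$ is not perfect. If some block has size at least $2$, the sign of the permutation shows this. Otherwise the group is $\pi_1(S)$ with $S$ exceptional, $\PB_2=\Z$, or $\PB_3(\Sph)=\pi_1\mathrm{PSL}_2(\C)=\Z/2$, and so it is abelian.
\end{proof}

\end{document}
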